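\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Complete blow-up up to the critical exponent for a reaction-diffusion equation with Hardy-type potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finite time blow-up is complete for the equation
$$
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,\infty),
$$
with $N\geq3$, $m\geq1$ and $-2<\sigma<0$, whenever $1<p\leq p_S(\sigma)=m(N+2+2\sigma)/(N-2)$. The initial condition is any bounded, non-negative and compactly supported function, with no symmetry. The critical exponent is included, and solutions surviving blow-up are known just above it. For $\sigma=0$ the result holds when $p<p_S(0)$. The critical case rests on a Lyapunov functional which shows that a stationary bubble on a positive background cannot collapse in finite time with finite dissipation. We also prove that threshold solutions are global and that, for $m=1$, $\sigma<0$ and $p=p_S(\sigma)$, blow-up is of type I in every dimension $N\geq3$.
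\end{abstract}

\section{Introduction}

This paper deals with the continuation after blow-up of solutions to
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m+|x|^{\sigma}u^p, \qquad (x,t)\in\real^N\times(0,\infty),
\end{equation}
where $N\geq3$, $m\geq1$, $p>1$ and $-2<\sigma\leq0$. Writing $B_r=B(0,r)$, we take initial conditions
\begin{equation}\label{init}
u_0\in L^{\infty}(\real^N), \qquad u_0\geq0, \qquad {\rm supp}\,u_0\subset B_R .
\end{equation}

A solution that becomes unbounded may survive in a weak sense, or it may become infinite everywhere. The second alternative is called \emph{complete blow-up}. Baras and Goldstein \cite{BG84} found that it occurs instantaneously for the heat equation with a Hardy potential whose coefficient exceeds the Hardy constant. Nonlinear diffusion can produce the first alternative. For $\sigma=-2$ and $1\leq p<m$, Iagar and S\'anchez \cite{IS23} constructed a self-similar solution which is infinite at the origin at all positive times, and they used it to obtain global weak solutions for all data \eqref{init}. Blow-up confined to the origin also occurs in the limiting case $p=m$ \cite{IS20}. When $\sigma>-2$, solutions stay bounded for some time and may blow up later \cite{IL}. The question is then for which exponents they can survive this singularity.

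The expected answer involves the Sobolev exponent
$$
p_S(\sigma)=\frac{m(N+2+2\sigma)}{N-2},
$$
which tends to $m$ as $\sigma\to-2$. For $m=1$, $\sigma=0$ and $p<p_S(0)$, completeness was proved in bounded domains by Baras and Cohen \cite{BC87}. For $m\geq1$ and $\sigma=0$, Galaktionov and V\'azquez \cite{GV97} reached $p\leq p_S(0)$ for radially symmetric solutions by counting intersections. They also found \emph{peaking solutions}, bounded before and after the blow-up time, for larger $p$. Sufficient conditions for completeness without symmetry are given by Suzuki \cite{Su00}. Recently, Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS26} constructed peaking solutions for $m>1$, $\sigma>-2$ and all $p$ between $p_S(\sigma)$ and the Joseph-Lundgren exponent. Below $p_S(\sigma)$ they address completeness for self-similar solutions only.

The critical exponent is the delicate case. Liouville theorems such as Quittner's \cite{Qu21} fail there, since the equation has a family of steady states, the \emph{bubbles}, which can concentrate at no cost in energy. For $m=1$ and $\sigma=0$, sign-changing solutions do blow up in this way in low dimensions \cite{Sc12,dPMW19}. For non-negative solutions of the same equation, such type II blow-up was excluded by Matano and Merle \cite{MM04} in the radial case, and by Wang and Wei \cite{WW} without symmetry when $N\geq7$. We know of no result of this kind for non-radial solutions when $m>1$ or $\sigma<0$.

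\medskip

\noindent\textbf{Main results.} We use the standard minimal continuation, as in \cite{BC87,GV97}.

\begin{definition}\label{def.proper}
For integers $n>R$, let $u_n$ be the solution to
$$
\partial_tu_n=\Delta u_n^m+\min\{|x|^{\sigma},n\}\min\{u_n,n\}^p \quad {\rm in} \ B_n\times(0,\infty)
$$
with zero boundary values and $u_n(0)=u_0$, extended by zero. The \emph{proper solution} is the increasing limit $u=\lim u_n$, with values in $[0,\infty]$. Its \emph{blow-up time} $T=T(u_0)$ is the supremum of those $t$ for which $u$ is bounded in $\real^N\times(0,t)$.
\end{definition}

Our range of exponents is
\begin{equation}\label{range}
-2<\sigma<0, \ \ 1<p\leq p_S(\sigma), \qquad {\rm or} \qquad \sigma=0, \ \ 1<p<p_S(0).
\end{equation}

\begin{theorem}\label{th.complete}
Let $N\geq3$ and $m\geq1$, and assume \eqref{init} and \eqref{range}. If $T<\infty$, then
$$
u(x,t)=\infty \qquad \mbox{for all } x\in\real^N \mbox{ and } t>T.
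$$
\end{theorem}

For $p>m$ we prove more.

\begin{theorem}\label{th.diss}
Let $N\geq3$ and $p>m\geq1$, and assume \eqref{init} and \eqref{range}.

(a) If $T<\infty$, then $\partial_tu^{(m+1)/2}\notin L^2(\real^N\times(T/2,T))$.

(b) If $0\leq u_{0,n}\uparrow u_0$, then $T(u_{0,n})\to T(u_0)$.
\end{theorem}

In particular, if $\mu u_0$ gives a global solution for every $\mu<1$, then so does $u_0$. Thus the threshold solutions considered by Ni, Sacks and Tavantzis \cite{NST84} do not blow up in finite time, even at the critical exponent when $\sigma<0$. For linear diffusion we also obtain the blow-up rate.

\begin{theorem}\label{th.rate}
Let $N\geq3$, $m=1$, $-2<\sigma<0$ and $p=p_S(\sigma)$, and assume \eqref{init}. If $T<\infty$, there is $C>0$ such that
$$
u(x,t)\leq C(T-t)^{-1/(p-1)}\big(|x|+\sqrt{T-t}\big)^{-\sigma/(p-1)}, \qquad x\in\real^N, \ T/2<t<T.
$$
\end{theorem}

At $x=0$ this is the self-similar rate $(T-t)^{-(N-2)/4}$, so type II blow-up does not occur in any dimension.

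\medskip

\noindent\textbf{Remark.} The peaking solutions of \cite{ISS26} show that $p_S(\sigma)$ is the correct threshold for completeness when $m>1$. Their initial values are bounded and decay like a power, so they are not compactly supported.

\medskip

For $m<p<p_S(\sigma)$, the proof combines the concavity method \cite{LS84} with Giga's rescaling argument \cite{Gi86}, in the spirit of \cite{BC87}. The main new ingredient is Proposition \ref{prop.key}, which treats $p=p_S(\sigma)$. That a positive background makes a bubble expand is the mechanism behind \cite{WW}, and modulation errors are controlled by the dissipation in the radial analysis of Kim and Merle \cite{KM}. In low dimensions, however, the slowly decaying tail of the bubble cannot be treated as a perturbation. We therefore use two multipliers: the scaling mode in the core, and a nonlinear function of the solution in the tail. The latter needs only positivity, and no decomposition into bubbles. The linear errors of the two multipliers cancel where they meet.

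\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.prel} collects known tools and settles the case $p\leq m$. In Section \ref{sec.cont} we show that a solution which survives blow-up has finite dissipation, and in Section \ref{sec.bubble} that it must then form a bubble. The Lyapunov functional is built in Section \ref{sec.lyap}. The theorems are proved in Sections \ref{sec.proof} and \ref{sec.rate}, and we close with some open problems.

\section{Preliminaries. The range $p\leq m$}\label{sec.prel}

We write
$$
v=u^m, \qquad q=\frac pm, \qquad k=\frac{N-2}{2}, \qquad \kappa=N(m-1)+2.
$$
A \emph{weak solution} is a continuous function $u\geq0$ with $\nabla v\in L^2_{\rm loc}$ which satisfies the equation in the sense of distributions. It is smooth where $u>0$ and $x\neq0$. We use freely the standard theory (existence, comparison, $L^1$ stability, energy inequality) for porous medium equations whose source is bounded in $x$ and locally Lipschitz in $u$; see \cite{LS84,VPME}. We also need the following results.

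\smallskip

\noindent\textbf{(A) Regularity} \cite{LSU,PV93}. Let $\beta>N/2$ and $A>0$. The weak solutions to $\partial_tz=\Delta z^m+g$ in $B_2\times(-2,0]$ with $0\leq z\leq A$ and $\sup_t\|g(t)\|_{L^\beta}\leq A$ are uniformly H\"older continuous in $B_1\times[-1,0]$.

Since $\sigma>-2$, we have $|x|^\sigma\in L^\beta_{\rm loc}$ for some $\beta>N/2$. Together with the usual energy estimate, (A) shows that the proper solution is a weak solution for $0<t<T$.

\smallskip

\noindent\textbf{(B) The equation without source} \cite{AC83,VPME}. Let $S(t)$ be the semigroup of $\partial_tz=\Delta z^m$ in $\real^N$, and let $0\leq\phi\in L^1\cap L^\infty$. Then $\|S(t)\phi\|_\infty\leq Ct^{-N/\kappa}\|\phi\|_1^{2/\kappa}$. If $m>1$, then also
\begin{equation}\label{AC}
\int_{B(x,r)}\phi\leq C\Big(r^{\kappa/(m-1)}t^{-1/(m-1)}+t^{N/2}\big[(S(t)\phi)(x)\big]^{\kappa/2}\Big).
\end{equation}
Comparing at the level of $u_n$ and letting $n\to\infty$, we see that
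\begin{equation}\label{below}
\phi\leq u(t') \quad\Longrightarrow\quad S(t-t')\phi\leq u(t) \ \mbox{ for all } t>t'.
\end{equation}

\smallskip

\noindent\textbf{(C) Steady states.} Let $-2<\sigma\leq0$ and $p>m$. If $p<p_S(\sigma)$, the equation $-\Delta U=|x|^\sigma U^q$ has no bounded solution $U\geq0$, $U\not\equiv0$ in $\real^N$ (\cite{GS81}; see also \cite{PS12}). If $\sigma<0$ and $p=p_S(\sigma)$, such solutions are radially symmetric about the origin \cite{CC93}. They are then the bubbles
\begin{equation}\label{bubble}
U_\lambda(x)=|x|^{-k}\Phi\Big(\ln\frac{|x|}{\lambda}\Big), \qquad \Phi(z)=\Big[\frac{k^2(q+1)}{2\cosh^2((2+\sigma)z/2)}\Big]^{1/(q-1)},
\end{equation}
with $\lambda>0$. Here $\Phi''=k^2\Phi-\Phi^q$, and $U_\lambda$ has its maximum at the origin.

\medskip

The \emph{dissipation} of $u$ in a space-time set $Q$ is
$$
\mathcal D(Q)=\iint_Qv^{1/m-1}v_t^2:=\frac{4m^2}{(m+1)^2}\iint_Q|\partial_tu^{(m+1)/2}|^2 .
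$$
Given $M,\ell>0$, the rescaling
\begin{equation}\label{resc}
\tilde v(y,\tau)=M^{-1}v(x_0+\ell y,t_0+\theta\tau), \qquad \theta=\ell^2M^{1/m-1},
\end{equation}
changes the potential into $\ell^2M^{q-1}|x_0+\ell y|^\sigma$ and divides the dissipation by $M^2\ell^{2k}$. For $x_0=0$ the equation is invariant with the choice
$$
\ell(M)=M^{(1-q)/(2+\sigma)}, \qquad \theta(M)=M^{-L/(m(2+\sigma))}, \qquad L=\sigma(m-1)+2(p-1).
$$

\begin{lemma}\label{lem.basic}
(a) For each unit vector $e$ and $t>0$, the function $r\mapsto u(re,t)$ is non-increasing on $[R,\infty)$.

(b) There is $c_*\in(0,1)$ such that $v(t_0)\leq M$ implies $v\leq3M$ for $t_0\leq t\leq t_0+c_*\theta(M)$. The same is true in a ball, provided that $v\leq M$ on its lateral boundary.
\end{lemma}

\begin{proof}
(a) Let $\rho\geq R$, and let $x^\rho$ be the reflection of $x$ in the plane $\{x\cdot e=\rho\}$. In the cap $B_n\cap\{x\cdot e>\rho\}$ we have $|x^\rho|<|x|$ and $u_0=0$. Hence $u_n(x^\rho,t)$ is a supersolution there and $u_n(x,t)\leq u_n(x^\rho,t)$, which gives the claim.

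(b) By scaling, take $M=1$ and $t_0=0$. Let $\psi$ be the Newtonian potential of $|x|^\sigma\mathbf 1_{B_\rho}$, with $\rho<1$ so small that $3^q\psi\leq1$. For $0\leq t\leq c_*$, the function $\bar v=1+t/c_*+3^q\psi$ lies between $1$ and $3$, and
$$
\Delta\bar v+|x|^\sigma\bar v^q\leq3^q\rho^\sigma\leq\frac1{3mc_*}\leq\partial_t\bar v^{1/m}
$$
if $c_*$ is small. Compare $u_n^m$ with $\bar v$ and let $n\to\infty$.
\end{proof}

It follows that $T>0$, and that $M(t)=\sup_xv(x,t)$ is attained in $\overline B_R$ and is continuous on $(0,T)$. If $T<\infty$, then iterating (b) shows that $L>0$. Moreover $t+c_*\theta(M(t))<T$, so $M(t)\to\infty$ as $t\to T$.

\begin{proposition}\label{prop.small}
Theorem \ref{th.complete} holds for $1<p\leq m$.
\end{proposition}

\begin{proof}
Choose $t_n\to T$ and $x_n\in\overline B_R$ with $v(x_n,t_n)=M_n=\sup_{t\leq t_n}M(t)$. Then $\theta_n=\theta(M_n)\to0$, and $\ell_n=\ell(M_n)\geq1$ for large $n$. Rescale around $(x_n,t_n)$. The potentials $|x_n/\ell_n+y|^\sigma$ are bounded in $L^\beta(B_2)$, so (A) gives $v(t_n)\geq M_n/2$ in $B(x_n,c\ell_n)$.

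Fix $x\in\real^N$ and $t>T$. By \eqref{below} and \eqref{AC} with $r=|x|+R+\ell_n$,
$$
M_n^{1/m}\ell_n^N\leq C\big(\ell_n^{N+2/(m-1)}+u(x,t)^{\kappa/2}\big),
$$
with $C$ independent of $n$. Since $M_n^{1/m}\ell_n^{-2/(m-1)}=\theta_n^{-1/(m-1)}\to\infty$, we must have $u(x,t)=\infty$.
\end{proof}

\section{Continuation after blow-up and finite dissipation}\label{sec.cont}

From now on $p>m$ and $T=T(u_0)<\infty$. Let $0\leq u_{0,n}\uparrow u_0$; the constant sequence is allowed. Fix $p_1$ with $m<p_1<\min\{p,m+2/N\}$ and set
$$
V_n=\min\{|x|^\sigma,n\}, \qquad f_n(w)=\min\{w^p,n^{p-p_1}w^{p_1}\}.
$$
Let $w_n$ solve $\partial_tw=\Delta w^m+V_nf_n(w)$ in $B_n$, with zero boundary values and $w_n(0)=u_{0,n}$. Let $[0,T_n)$ be its maximal interval of existence as a locally bounded solution. These problems still have a superlinear source, but its growth is mild enough to make blow-up visible in $L^1$.

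By comparison, $w_n$ increases with $n$ and $T_n$ does not. On a compact subinterval of $[0,T_n)$, $w_n$ is a subsolution to the $i$-th problem of Definition \ref{def.proper} for large $i$. Hence $w_n\leq u$ on $(0,T_n)$, and
\begin{equation}\label{times}
T\leq T(u_{0,n})\leq T_n .
\end{equation}
Conversely, $w_n$ is a supersolution to the $i$-th problem when $n\geq i$. Thus $w_n\uparrow u$ on $(0,T)$.

\begin{lemma}\label{lem.L1}
If $T_n<\infty$, then $u(x,t)=\infty$ for all $x\in\real^N$ and $t>T_n$.
\end{lemma}

\begin{proof}
We claim that $\|w_n(t)\|_1$ is unbounded as $t\to T_n$. Otherwise, take $t$ close to $T_n$ such that $A=\|w_n(t)\|_\infty=\sup_{t'\leq t}\|w_n(t')\|_\infty$ is large. Up to time $t$ the source is at most $\Lambda w_n$, where $\Lambda=n^{1+p-p_1}A^{p_1-1}$.

The solution to $\partial_rz=\Delta z^m+\Lambda z$ with $z(0)=\phi$ is $e^{\Lambda r}S(\tau(r))\phi$, where $\tau(r)=\int_0^re^{(m-1)\Lambda r'}dr'\geq r$. Comparison on $[t-1/\Lambda,t]$ and (B) give
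$$
A\leq C\Lambda^{N/\kappa}=C'A^{N(p_1-1)/\kappa}.
$$
The exponent is less than one because $p_1<m+2/N$. This is impossible for large $A$, and the claim follows.

Now apply \eqref{below} with $\phi=w_n(t')$, which is supported in $\overline B_n$, and let $t'\to T_n$ along a sequence on which the mass diverges. The conclusion follows from \eqref{AC} if $m>1$, and from the positivity of the heat kernel if $m=1$.
\end{proof}

\begin{lemma}\label{lem.conc}
If $T<\lim T_n$, then
\begin{equation}\label{finite}
\mathcal D(\real^N\times(T/2,T))<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Fix $T'\in(T,\lim T_n)$. All constants below are independent of $n$. In this proof we write $w=w_n$ and $v=w^m$, and set
$$
y=\frac1{m+1}\int w^{m+1}, \qquad E=\frac12\int|\nabla v|^2-\int V_n\int_0^vf_n(\xi^{1/m})\,d\xi .
$$
Since $f_n(w)/w^{p_1}$ is non-decreasing,
\begin{equation}\label{yprime}
y'=-\int|\nabla v|^2+\int V_nvf_n(w)\geq-\Big(1+\frac{p_1}m\Big)E .
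\end{equation}
On $(0,T/2)$ we have $w\leq u\leq C$, so $y'+\int|\nabla v|^2\leq C(1+y)$. Hence there is $t_0\in(0,T/2)$, depending on $n$, with $y(t_0)\leq A$ and $E(t_0)\leq A$, where $A$ does not depend on $n$. Put
$$
J(t)=-E(t_0)+\frac1m\int_{t_0}^t\int v^{1/m-1}v_t^2 .
$$
The energy inequality says that $-E\geq J$. By \eqref{yprime} and the Cauchy-Schwarz inequality,
\begin{equation}\label{concav}
y'\geq\Big(1+\frac{p_1}m\Big)J, \qquad (y')^2\leq\frac{m+1}m\,yJ'.
\end{equation}

Suppose that $J(t)>0$ for some $t\in[t_0,T]$, and let $\delta=(p_1-1)/(m+1)$. By \eqref{concav}, $J/y^{1+\delta}$ is non-decreasing on $[t,T')$. Thus $y'\geq2J(t)(y/y(t))^{1+\delta}$ there. As $y$ is finite up to $T'$, it follows that
$$
J(t)\leq C_1y(t), \qquad C_1=\frac1{2\delta(T'-T)} .
$$
This inequality is trivial when $J(t)\leq0$. For $t_0\leq t'\leq t\leq T$, the second inequality in \eqref{concav} now gives
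$$
y(t)\leq2y(t')+(t-t')(J(t)-J(t'))\leq2y(t')+(t-t')(C_1y(t)+A).
$$
Proceeding in steps of length at most $1/(2C_1)$, we bound $y(T)$, and then $J(T)$. Therefore $\partial_tw_n^{(m+1)/2}$ is bounded in $L^2(\real^N\times(T/2,T))$. Letting $n\to\infty$ yields \eqref{finite}.
\end{proof}

\section{Solutions with finite dissipation. Formation of a bubble}\label{sec.bubble}

We assume \eqref{range} and set $\nu=(2+\sigma)/(q-1)$. Then
$$
\nu\geq k, \qquad k(q-1)<2, \qquad \ell(M)=M^{-1/\nu}.
$$
We use the following consequence of (A). Suppose that a sequence of rescaled solutions is locally bounded, that its potentials converge in $L^\beta_{\rm loc}$, and that its dissipation tends to zero on compact sets. Then a subsequence converges locally uniformly, up to the final time, to a steady state.

\begin{lemma}\label{lem.away}
If \eqref{finite} holds, then $v(x,t)\leq C|x|^{-\nu}$ for $0<|x|\leq R$ and $t<T$.
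\end{lemma}

\begin{proof}
Let $\mu(t)=\max_x\min\{|x|,R\}^\nu v(x,t)$. By Lemma \ref{lem.basic}(a), the maximum is attained in $\overline B_R$. If $\mu$ is unbounded, choose $t_n\to T$ and $0<|x_n|\leq R$ such that
$$
M_n=v(x_n,t_n), \qquad \mu_n=|x_n|^\nu M_n=\sup_{t\leq t_n}\mu(t)\to\infty .
$$
Apply \eqref{resc} around $(x_n,t_n)$, with $M=M_n$ and $\ell=\ell_n=|x_n|\mu_n^{-(q-1)/2}$. The time scale tends to zero, $\ell_n/|x_n|\to0$, and the potentials converge locally uniformly to $1$. We have $\tilde v_n(0,0)=1$, and $\tilde v_n\leq2^\nu$ for $|y|\leq|x_n|/(2\ell_n)$ and $\tau\leq0$. The dissipation is divided by
$$
M_n^2\ell_n^{2k}=\mu_n^{2-k(q-1)}|x_n|^{2(k-\nu)}\to\infty .
$$
The limit is therefore a bounded nontrivial solution to $-\Delta U=U^q$. Since $p<p_S(0)$, this contradicts (C).
\end{proof}

The next lemma is stated so that it also applies in Section \ref{sec.rate}. Let $\rho(t)>0$ be continuous and non-increasing, and put
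$$
M(t)=\max_{|x|\leq\rho(t)}v(x,t), \qquad t^+=t+c_*\theta(M(t)).
$$
We call $t$ \emph{regular} if $M\leq4M(t)$ on $[t-\theta(M(t)),t]$.

\begin{lemma}\label{lem.form}
Assume that $M(t)\to\infty$ as $t\to T$ and that, for $t$ close to $T$:

(i) $v(x,t)\leq C|x|^{-\nu}$ in $B_{\rho(t)}$;

(ii) $t^+<T$, $M\leq3M(t)$ on $[t,t^+]$, and $\rho(t^+)/\ell(M(t))\to\infty$ as $t\to T$;

(iii) along every sequence of regular times $t_n\to T$, the dissipation of the rescalings around $(0,t_n)$, with $M=M(t_n)$ and $\ell=\ell(M(t_n))$, tends to zero on compact subsets of $\real^N\times(-1,c_*]$.

Then $p=p_S(\sigma)$. If $\lambda(t)$ is defined by $U_{\lambda(t)}(0)=M(t)$, then for every $K>0$
\begin{equation}\label{close}
\sup_{|x|\leq K\lambda(t)}\Big|\frac{v(x,t)}{U_{\lambda(t)}(x)}-1\Big|\to0 \qquad \mbox{as } t\to T.
\end{equation}
Moreover, $M\leq5M(t)$ on $[t-\theta(M(t))/2,t]$ for $t$ close to $T$.
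\end{lemma}

\begin{proof}
Let $t_n\to T$ be regular. By (i) and (ii), the rescalings satisfy $\tilde v_n\leq\min\{4,C|y|^{-\nu}\}$ for $-1\leq\tau\leq c_*$ on the images of the balls $B_{\rho(t)}$, which exhaust $\real^N$. By (iii), a subsequence converges locally uniformly in $\real^N\times(-1,c_*]$ to a steady state $U$. The uniform decay gives $\max U=1$.

By (C), $p=p_S(\sigma)$ and $U$ is the unique bubble of height one. So the whole sequence converges. By the decay again, $M(t)/M(t_n)\to1$ uniformly for $-1+c_*/2\leq\tau\leq c_*$. Two things follow: $t_n^+$ is regular for large $n$, and the conclusions of the lemma hold uniformly for $t\in[t_n,t_n^+]$.

Since the sequence was arbitrary, $t^+$ is regular whenever $t$ is regular and close enough to $T$. Such a time $t$ exists: take a late time at which $M$ equals its running maximum. The iterates $t,t^+,t^{++},\dots$ are then all regular. They tend to $T$, because $M$ is locally bounded before $T$. The intervals between them cover $[t,T)$, and the proof is complete.
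\end{proof}

\section{A Lyapunov functional at the critical exponent}\label{sec.lyap}

In this section $-2<\sigma<0$ and $p=p_S(\sigma)$, so that $k(q-1)=2+\sigma$.

\begin{proposition}\label{prop.key}
There exist $K_0,\eta,C_0>0$, depending only on $N$, $m$ and $\sigma$, with the following property. Let $u$ be a weak solution to Eq.~\eqref{eq1} in $\real^N\times(t_0,T)$, with $T<\infty$ and $v_t\in L^2_{\rm loc}$. Let $\lambda(t)>0$ be continuous, with $\lambda(t)\to0$ as $t\to T$, and assume that
\begin{equation}\label{hyp}
|v(x,t)-U_{\lambda(t)}(x)|\leq\eta\,U_{\lambda(t)}(x) \qquad \mbox{for } |x|\leq K_0\lambda(t), \ t_0<t<T.
\end{equation}
Then there are $t_1<T$ and $c>0$ such that, for $t_1<t<T$,
$$
\lambda(t)\geq c\exp\Big(-C_0\int_{t_1}^tD\Big), \qquad \mbox{where } \ D(t)=\int_{B_{K_0\lambda(t)}}v^{1/m-1}v_t^2\,dx .
$$
\end{proposition}

The proof uses three parameters, chosen in this order: $j$ large, $K$ large and $\eta$ small. We set $K_0=e^{2K+3}$. Constants $C$ may depend on $N,m,\sigma,j$. Constants $C_K$ may also depend on $K$, and $C_u$ on everything except $t$.

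The solution is positive near the origin at any fixed time. Comparison with a small solution of the equation without source thus gives $s_0\in\real$ and $t_1<T$ such that
\begin{equation}\label{background}
\inf\{u(x,t):|x|\leq e^{s_0},\ t_1\leq t<T\}>0 .
\end{equation}
Increasing $t_1$, we may assume that $K_0\lambda(t)\leq e^{s_0}$ on $[t_1,T)$.

We pass to the cylinder $\real\times S^{N-1}$ by setting $s=\ln|x|$, $\omega=x/|x|$ and $W=|x|^kv$. From now on $\nabla$, $\Delta$ and all integrals in this section refer to the cylinder. Eq.~\eqref{eq1} becomes
\begin{equation}\label{cyl}
e^{\gamma s}\partial_tW^{1/m}=\mathcal A(W):=\Delta W-k^2W+W^q, \qquad \gamma=2+k-\frac km,
\end{equation}
and
$$
D=\int_{s<\ln(K_0\lambda)}e^{\gamma s}W^{1/m-1}W_t^2 .
$$
For $s\leq s_0$ the function $W$ is smooth and positive. For almost every $t$ we have $W(t)\in H^1(\{s<s_0\})$, because $v$ is bounded near the origin and $\nabla_x v(t)\in L^2_{\rm loc}$. This justifies the integrations by parts at $s=-\infty$. We shall also use that $|\Phi'|+|\Phi''|\leq C\Phi$ and that $\Phi$ is comparable to $e^{-k|z|}$.

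\begin{lemma}[The core]\label{lem.mod}
If $\eta$ is small, there is a $C^1$ function $a(t)$ with $|a-\ln\lambda|\leq C\eta$ and with the following properties. Set
$$
z=s-a(t), \qquad \eps=W-\Phi(z), \qquad d^2=e^{\gamma a}D, \qquad X=\int_{K<z<2K}|\nabla_\omega W|^2 .
$$
Then $|\eps|\leq C\eta\Phi(z)$ for $z\leq2K$ and, for almost every $t$,
\begin{equation}\label{mod}
e^{\gamma a}|a'|\leq Cd, \qquad \|\eps\|_{H^1(z<K)}^2\leq C_Kd^2+CK^{-2}X .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0\leq\varphi\in C_c^\infty(-2,-1)$ with $\varphi\not\equiv0$, so that $\int\varphi\Phi'>0$. By \eqref{hyp} and the implicit function theorem, the condition
\begin{equation}\label{orth}
\int\varphi(s-a)\big(W-\Phi(s-a)\big)=0
\end{equation}
determines a $C^1$ function $a(t)$ with $|a-\ln\lambda|\leq C\eta$. The pointwise bound on $\eps$ follows. Differentiating \eqref{orth} gives $|a'|\leq C\|W_t\|_{L^2(-2<z<-1)}\leq Ce^{-\gamma a/2}D^{1/2}$, which is the first bound in \eqref{mod}.

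Let $\mathcal L=\Delta-k^2+q\Phi^{q-1}$. Then
$$
\mathcal L\eps=h:=e^{\gamma s}\partial_tW^{1/m}-\mathcal R, \qquad \mathcal R=W^q-\Phi^q-q\Phi^{q-1}\eps,
$$
and $|\mathcal R|\leq C\Phi^{q-2}\eps^2\leq C\eta|\eps|$ for $z\leq2K$. Let $|\cdot|_2$ denote the norm of $L^2(\{z<2K\})$. The function $e^{\gamma z}\Phi^{1/m-1}$ behaves like $e^{2z}$ as $z\to-\infty$, so it is bounded for $z\leq2K$. Hence
\begin{equation}\label{hbound}
|h|_2^2\leq C_Kd^2+C\eta^2|\eps|_2^2 .
\end{equation}
Write $\eps=\bar\eps+\eps^\perp$, where $\bar\eps$ is the spherical mean.

The radial homogeneous equation $\mathcal LY=0$ has the solution $\Phi'$ and a second solution that grows like $e^{-kz}$ as $z\to-\infty$. Variation of constants gives a solution to $\mathcal LY=\bar h$ on $(-\infty,2K)$ through a kernel which, with its first derivative, is bounded by $C_Ke^{-k|z-z'|}$. This solution differs from $\bar\eps$ by a multiple of $\Phi'$, which is determined by \eqref{orth}. Therefore
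\begin{equation}\label{radial}
\|\bar\eps\|_{H^1(z<2K)}\leq C_K|h|_2 .
\end{equation}

The operator $-\partial_z^2-q\Phi^{q-1}$ has the positive eigenfunction $\Phi^{(q+1)/2}$. Its lowest eigenvalue is thus $-k^2(q+1)^2/4=-(k+1+\sigma/2)^2$. On functions with zero spherical mean, $-\Delta_\omega+k^2\geq N-1+k^2=(k+1)^2$. Since $\sigma<0$, the quadratic form of $-\mathcal L$ is coercive in $H^1$ on such functions.

Let $\chi_K(z)$ be a cut-off equal to $1$ for $z\leq K$ and to $0$ for $z\geq2K$, with $|\chi_K'|\leq2/K$. Testing the equation with $\chi_K^2\eps^\perp$ gives
$$
c\|\chi_K\eps^\perp\|_{H^1}^2\leq\int(\chi_K')^2(\eps^\perp)^2-\int h\chi_K^2\eps^\perp .
$$
By Poincar\'e's inequality on the sphere, $\int_{K<z<2K}(\eps^\perp)^2\leq X$. Thus
\begin{equation}\label{nonradial}
\|\eps^\perp\|_{H^1(z<K)}^2\leq CK^{-2}X+C|h|_2^2 .
\end{equation}
It follows that $|\eps|_2^2\leq C_K|h|_2^2+CX$. For small $\eta$, \eqref{hbound} then yields $|h|_2^2\leq C_Kd^2+C\eta^2X$. Inserting this in \eqref{radial} and \eqref{nonradial}, and decreasing $\eta$ in terms of $K$, we obtain \eqref{mod}.
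\end{proof}

In the tail we have no upper bound on $W$, and other bubbles may be present. There we describe $W$ as a shifted profile, a device familiar from the Allen-Cahn equation \cite{ESS92}. Choose a smooth function $g$ on $(0,\infty)$ and $w_0>0$ such that
$$
0\leq g(w)\leq\min\{w^q,k^2w/2\}, \qquad g(w)=w^q \ \mbox{ for } w\leq w_0 .
$$
Let $z_0>0$ satisfy $\Phi(z_0)=w_0$, and let $\Psi$ solve
$$
\Psi'=-\Big(k^2\Psi^2-2\int_0^\Psi g\Big)^{1/2}, \qquad \Psi(z_0)=w_0 .
$$
Then $\Psi$ is a decreasing diffeomorphism of $\real$ onto $(0,\infty)$, and $\Psi=\Phi$ on $[z_0,\infty)$. Since $\Psi''=k^2\Psi-g(\Psi)$, we also have
\begin{equation}\label{Psi}
\frac k2\Psi\leq-\Psi'\leq k\Psi, \qquad |\Psi''|\leq2k|\Psi'|, \qquad \Psi''-k^2\Psi+\Psi^q\geq0 .
\end{equation}
For $s\leq s_0$, define $\alpha(s,\omega,t)$ by
$$
W=\Psi(s-\alpha).
$$
By Lemma \ref{lem.mod} and \eqref{Psi}, $|\alpha-a|\leq C\eta$ for $z_0\leq z\leq2K$.

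Fix smooth non-increasing cut-offs $\chi(z)$ and $\psi(s)$ with
$$
\chi=1 \mbox{ for } z\leq z_0+1, \quad \chi=0 \mbox{ for } z\geq z_0+2, \qquad \psi=1 \mbox{ for } s\leq s_0-1, \quad \psi=0 \mbox{ for } s\geq s_0 .
$$
We require $j>\max\{2k+2,\gamma\}$ and $K\geq z_0+2$. Note that $\psi=1$ for $z\leq2K$. Our multiplier is
$$
\zeta=\chi\zeta_0+(1-\chi)\psi^2\zeta_1, \qquad \zeta_0=-e^{-ja}\Phi'(s-a), \qquad \zeta_1=-e^{-j\alpha}\Psi'(s-\alpha)>0 .
$$
By \eqref{cyl},
\begin{equation}\label{I}
I:=\int\zeta\,\mathcal A(W)=\int\zeta\,e^{\gamma s}\partial_tW^{1/m}.
\end{equation}
We estimate the two sides in turn. Below, $\|\eps\|$ denotes the norm in $H^1(\{z<z_0+2\})$.

\begin{lemma}[The elliptic part]\label{lem.space}
If $\eta$ is small, then $I\geq e^{-ja}\big(\frac12X-C\|\eps\|^2\big)-C_u$.
\end{lemma}

\begin{proof}
\emph{The tail.} With $\Psi$ and its derivatives evaluated at $s-\alpha$, we have
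$$
\mathcal A(W)=\Psi''\big(|\nabla\alpha|^2-2\alpha_s\big)-\Psi'\Delta\alpha+\big(\Psi''-k^2\Psi+\Psi^q\big).
$$
By \eqref{Psi}, it follows that
$$
-\Psi'\mathcal A(W)\geq{\rm div}\big((\Psi')^2\nabla\alpha\big)+\Psi'\Psi''|\nabla\alpha|^2\geq{\rm div}\big((\Psi')^2\nabla\alpha\big)-2k(\Psi')^2|\nabla\alpha|^2 .
$$
Multiply by $(1-\chi)\psi^2e^{-j\alpha}$ and integrate by parts. Using $j-2k\geq2$ and $2|\psi\psi'\alpha_s|\leq\psi^2|\nabla\alpha|^2+(\psi')^2$, we find
\begin{equation}\label{tail}
\begin{split}
\int(1-\chi)\psi^2\zeta_1\mathcal A(W)\geq{}&\int(1-\chi)\psi^2e^{-j\alpha}(\Psi')^2|\nabla\alpha|^2\\
&+\int\chi'e^{-j\alpha}(\Psi')^2\alpha_s-\int(\psi')^2e^{-j\alpha}(\Psi')^2 .
\end{split}
\end{equation}
Since $\nabla_\omega W=-\Psi'\nabla_\omega\alpha$, the first term is at least $\frac12e^{-ja}X$ for small $\eta$.

On the support of $\psi'$, \eqref{background} bounds $\xi=s-\alpha$ from above. There $e^{-j\alpha}(\Psi')^2=e^{-js}e^{j\xi}\Psi'(\xi)^2$ is bounded, because $|\Psi'(\xi)|\leq Ce^{k|\xi|}$ and $j>2k$. So the last integral in \eqref{tail} is at most $C_u$.

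\emph{The core.} We have $\mathcal A(W)=\mathcal L\eps+\mathcal R$, $\mathcal L\Phi'=0$ and $|\Phi'\mathcal R|\leq C\eps^2$. Integration by parts gives
\begin{equation}\label{core}
\int\chi\zeta_0\mathcal A(W)=e^{-ja}\Big(\int\chi'\big(\Phi'\eps_z-\Phi''\eps\big)+O(\|\eps\|^2)\Big).
\end{equation}

\emph{The interface.} On the support of $\chi'$ we have $W=\Phi(z-\delta)$, where $\delta=\alpha-a$ is small. Hence $|\delta|\leq C|\eps|$, $|\delta_z|\leq C(|\eps|+|\eps_z|)$ and
$$
\eps=-\Phi'\delta+O(\eps^2), \qquad \eps_z=-\Phi''\delta-\Phi'\delta_z+O(\eps^2+\eps_z^2),
$$
with $\Phi'$ and $\Phi''$ evaluated at $z$. Up to errors $O(\eps^2+\eps_z^2)$, we thus have
$$
\Phi'\eps_z-\Phi''\eps=-(\Phi')^2\delta_z, \qquad e^{-j(\alpha-a)}\Psi'(s-\alpha)^2\alpha_s=(\Phi')^2\delta_z .
$$
The terms containing $\chi'$ in \eqref{tail} and \eqref{core} therefore cancel up to $O(e^{-ja}\|\eps\|^2)$. Adding the two estimates proves the lemma.
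\end{proof}

\begin{lemma}[The functional]\label{lem.time}
If $j$ is large and $\eta$ is small, there is a locally absolutely continuous function $F$ on $[t_1,T)$ such that
$$
F\geq C^{-1}e^{(\gamma-j)a}, \qquad F'\leq-I+Ce^{-ja}d\,\|\eps\| .
$$
\end{lemma}

\begin{proof}
Let $\varrho=\frac1m\Psi^{1/m-1}(\Psi')^2$, so that $0<\varrho(\xi)\leq Ce^{2k|\xi|}$. Define
$$
b(w)=\int_{-\infty}^{\Psi^{-1}(w)}e^{j\xi}\varrho(\xi)\,d\xi>0 .
$$
Then $\partial_t[e^{-js}b(W)]=-e^{-j\alpha}\varrho(s-\alpha)\alpha_t=-\zeta_1\partial_tW^{1/m}$. Set
\begin{align*}
F_0&=e^{-ja}\int\chi(z)\Phi'(z)e^{\gamma s}\big(W^{1/m}-\Phi(z)^{1/m}\big),\\
F_1&=\int(1-\chi(z))\psi^2e^{(\gamma-j)s}b(W).
\end{align*}
We have $F_1\geq0$. Since $|W^{1/m}-\Phi^{1/m}|\leq C\Phi^{1/m-1}|\eps|$ for $z\leq z_0+2$, we also have $|F_0|\leq C\eta e^{(\gamma-j)a}$. Differentiating in $t$, and recalling that $z=s-a(t)$, we obtain
\begin{align*}
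F_0'&=-\int\chi\zeta_0e^{\gamma s}\partial_tW^{1/m}+a'e^{(\gamma-j)a}\big(c_0+O(\|\eps\|)\big),\\
F_1'&=-\int(1-\chi)\psi^2\zeta_1e^{\gamma s}\partial_tW^{1/m}+a'e^{(\gamma-j)a}\big(-c_1+O(\|\eps\|)\big),
\end{align*}
where
$$
c_0=\frac1m\int\chi e^{\gamma z}\Phi^{1/m-1}(\Phi')^2, \qquad c_1=\int|\chi'|e^{(\gamma-j)z}b(\Phi(z)).
$$
The constant $c_0>0$ does not depend on $j$. On the support of $\chi'$,
$$
e^{-jz}b(\Phi(z))=\int_0^\infty e^{-j\xi}\varrho(z-\xi)\,d\xi\to0 \qquad {\rm as} \ j\to\infty .
$$
We fix $j$ so large that $c_1<c_0$, and define
$$
F=F_0+F_1+\frac{c_0-c_1}{j-\gamma}\,e^{(\gamma-j)a}.
$$
The lower bound holds for small $\eta$. By \eqref{I}, $F'=-I+O(|a'|e^{(\gamma-j)a}\|\eps\|)$, and the first bound in \eqref{mod} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.key}]
Lemmas \ref{lem.mod}, \ref{lem.space} and \ref{lem.time} give
$$
F'\leq e^{-ja}\Big(-\frac12X+C\|\eps\|^2+Cd^2\Big)+C_u\leq e^{-ja}\Big(\big(CK^{-2}-\tfrac12\big)X+C_Kd^2\Big)+C_u .
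$$
Fix $K$ so large that the coefficient of $X$ is negative, and then fix $\eta$. Since $e^{-ja}d^2=e^{(\gamma-j)a}D\leq CDF$, we arrive at
$$
F'\leq C_KDF+C_u .
$$
As $T<\infty$, Gronwall's lemma gives
$$
\lambda(t)^{\gamma-j}\leq CF(t)\leq C_u\exp\Big(C_K\int_{t_1}^tD\Big).
$$
This is the claim, because $j>\gamma$.
\end{proof}

\section{Proof of Theorems \ref{th.complete} and \ref{th.diss}}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{th.diss}(a)]
Assume for contradiction that \eqref{finite} holds. We apply Lemma \ref{lem.form} with $\rho\equiv R$. Condition (i) is Lemma \ref{lem.away}, and condition (ii) follows from Lemma \ref{lem.basic}. For (iii), the rescaling divides the dissipation by $M^2\ell(M)^{2k}=\ell(M)^{2(k-\nu)}\geq1$, while $\mathcal D(\real^N\times(t,T))\to0$ as $t\to T$.

Hence $p=p_S(\sigma)$, so that $\sigma<0$, and \eqref{close} holds with a continuous function $\lambda(t)\to0$. Proposition \ref{prop.key} applies near $T$. Together with \eqref{finite}, it shows that $\lambda$ is bounded away from zero, a contradiction.
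\end{proof}

\begin{proof}[Proof of Theorems \ref{th.complete} and \ref{th.diss}(b)]
By Proposition \ref{prop.small} we may assume that $p>m$. If $T=\infty$, part (b) follows by comparison, so let $T<\infty$. Lemma \ref{lem.conc} and part (a) exclude $T<\lim T_n$. By \eqref{times}, we conclude that $T_n\to T$ and $T(u_{0,n})\to T$. Finally, Lemma \ref{lem.L1} gives $u(x,t)=\infty$ for all $x\in\real^N$ and $t>T$.
\end{proof}

\section{Proof of Theorem \ref{th.rate}: the blow-up rate}\label{sec.rate}

Here $m=1$ and $p=p_S(\sigma)<p_S(0)$, so that $\nu=k$ and $\theta(M)=\ell(M)^2$.

Away from the origin we use a known estimate. Let $1<p<(N+2)/(N-2)$, and let $z\geq0$ solve $z_t=\Delta z+c(x)z^p$ in $B_1\times(0,t_*)$, where $c$ is Lipschitz and bounded below by a positive constant. Then
$$
z(0,t)^{p-1}\leq C\big(1+t^{-1}+(t_*-t)^{-1}\big),
$$
with $C$ depending only on $N$, $p$ and the bounds on $c$. This follows from Quittner's Liouville theorem \cite{Qu21} by the doubling argument of \cite{PQS07}; see \cite{Ph13} for variable coefficients. Applied in $B(x,|x|/2)$ after scaling, it gives
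\begin{equation}\label{outer}
|x|^\sigma u(x,t)^{p-1}\leq C\big(|x|^{-2}+(T-t)^{-1}\big), \qquad x\neq0, \ T/2<t<T .
\end{equation}

Introduce the similarity variables
$$
w(y,\tau)=(T-t)^{k/2}u(x,t), \qquad y=\frac x{\sqrt{T-t}}, \qquad \tau=-\ln(T-t).
$$
With $\Lambda w=y\cdot\nabla w+kw$, the equation reads $w_\tau=\Delta w-\frac12\Lambda w+|y|^\sigma w^p$. By \eqref{outer}, it suffices to bound
$$
\mathcal M(\tau)=\max_{|y|\leq1}w(y,\tau).
$$

Following Giga and Kohn \cite{GK87}, set $G=e^{-|y|^2/4}$ and
$$
\mathcal E=\int\Big(\frac12|\nabla w|^2+\frac k4w^2-\frac{|y|^\sigma w^{p+1}}{p+1}\Big)G .
$$
Then $\mathcal E'=-\int w_\tau^2G$. By H\"older's inequality,
$$
\frac12\frac d{d\tau}\int w^2G\geq-2\mathcal E+c\Big(\int w^2G\Big)^{(p+1)/2}.
$$
Since $w$ exists for all large $\tau$, we must have $\mathcal E\geq0$. Therefore
\begin{equation}\label{GK}
\int^\infty\!\!\int w_\tau^2\,G\,dy\,d\tau<\infty .
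\end{equation}
Changing variables, we also have, for $r\leq\sqrt{T-t}$,
\begin{equation}\label{ut}
\int_{B_r}u_t^2\,dx\leq\frac C{T-t}\int w_\tau^2\,G\,dy+\frac1{(T-t)^2}\int_{B_r}(\Lambda u)^2dx .
\end{equation}

Take $\rho(t)=\sqrt{T-t}$ in the notation of Lemma \ref{lem.form}, so that
$$
\ell(M(t))=\mathcal M^{-1/k}\sqrt{T-t}.
$$
By \eqref{outer}, $u\leq C|x|^{-k}$ in $B_{\rho(t)}$, and $u\leq C\rho(t)^{-k}$ on $\partial B_{\rho(t)}\times[t,(t+T)/2]$. So when $\mathcal M(\tau)$ is large, Lemma \ref{lem.basic}(b) applies in $B_{\rho(t)}$ and gives
\begin{equation}\label{forward}
t^+\leq\frac{t+T}2, \qquad M\leq3M(t) \ \mbox{ on } [t,t^+].
\end{equation}
Assume for contradiction that $\limsup\mathcal M=\infty$.

\medskip

\noindent\textbf{Step 1.} We claim that for every small $\mu>0$ there is a solution to Eq.~\eqref{eq1} on some interval $(t_0,T)$ which satisfies \eqref{GK} and \eqref{hyp}, and for which
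\begin{equation}\label{small}
\lambda(t)\leq\mu\sqrt{T-t}, \qquad u\leq5U_{\lambda(t)}(0) \ \mbox{ in } B_{2K_0\lambda(t)}\times[t-c\lambda(t)^2,t].
\end{equation}
Here $\lambda$ is continuous and $c>0$ does not depend on $\mu$.

Suppose first that $\mathcal M(\tau)\to\infty$. Conditions (i) and (ii) of Lemma \ref{lem.form} have just been checked. For (iii), rescale \eqref{ut} and integrate in time. The first term tends to zero by \eqref{GK}. The second is at most $C\mathcal M^{-4/k}\iint(\Lambda\tilde u_n)^2$, and this integral is bounded on compact sets by Caccioppoli's inequality. Hence the lemma applies, and $u$ itself has the required properties near $T$.

Suppose now that $\liminf\mathcal M<\infty$. For each large $A$ there are intervals $[\tau_n',\tau_n]$, with $\tau_n'\to\infty$, such that $\mathcal M(\tau_n')=A/4$, $\mathcal M(\tau_n)=A$ and $\mathcal M\leq A$ in between. By \eqref{forward}, their lengths are bounded below. By \eqref{outer}, \eqref{GK} and parabolic regularity, a subsequence of $w(\tau_n)$ converges locally uniformly to a steady state $w_A$. It satisfies $\max_{|y|\leq1}w_A=A$ and $w_A\leq C|y|^{-k}$ in $B_1$.

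As $A\to\infty$, the functions $A^{-1}w_A(A^{-1/k}y)$ solve the stationary equation with the term $\frac12\Lambda$ multiplied by $A^{-2/k}$. By elliptic regularity and (C), they converge locally uniformly to the bubble of height one. For large $A$, the self-similar solution $(T-t)^{-k/2}w_A(x/\sqrt{T-t})$ therefore has the required properties.

\medskip

\noindent\textbf{Step 2.} Take the solution given by Step 1. By \eqref{small} and interior estimates in the balls $B(x,|x|/2)$, we have $|\Lambda u|\leq C\lambda^{-k}$ in $B_{K_0\lambda}$, with $C$ independent of $\mu$. Thus
$$
\int_{B_{K_0\lambda}}(\Lambda u)^2\leq C\lambda^2\leq C\mu^2(T-t).
$$
By \eqref{GK} and \eqref{ut}, it follows that
$$
\int_{t_1}^tD\leq C_u+C\mu^2\ln\frac1{T-t}.
$$
Proposition \ref{prop.key} now gives $\lambda(t)\geq c(T-t)^{C_0C\mu^2}$ near $T$, for some $c>0$. If $C_0C\mu^2<1/2$, this contradicts \eqref{small}. Hence $\mathcal M$ is bounded, and Theorem \ref{th.rate} is proved. \qed

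\section*{Extensions, comments and open problems}

The following questions are not settled here.

\medskip

$\bullet$ \emph{The critical exponent without potential.} We used $\sigma<0$ at the critical exponent in two places. It confines bubbles to the origin (Lemma \ref{lem.away}), and it makes the non-radial modes coercive (Lemma \ref{lem.mod}). For $\sigma=0$, bubbles can move and cluster, and the tail functional would have to follow a moving center.

\medskip

$\bullet$ \emph{The critical blow-up rate for $m>1$.} Proposition \ref{prop.key} holds for all $m\geq1$. What is missing for an analogue of Theorem \ref{th.rate} is a substitute for \eqref{GK}, since we know of no monotone energy in similarity variables for non-radial solutions when $m>1$.

\medskip

$\bullet$ \emph{Positive $\sigma$.} If $\sigma>0$ and $p_S(0)<p<p_S(\sigma)$, the equation is subcritical at the origin and supercritical elsewhere. We expect that non-radial solutions may then blow up incompletely away from the origin, in which case the threshold for completeness would be $p_S(0)$.

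\end{document}
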